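\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lettrine}
\usepackage[colorlinks=true]{hyperref}

\KOMAoptions{DIV=12}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\renewcommand{\pmod}[1]{\;(\mathrm{mod}\,#1)}

\title{A short proof of the indivisibility of\\
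class numbers with specified split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
\noindent
\textbf{Abstract:}
Beckwith, Raum, and Richter showed that for any prime~$\ell$, any finitely many odd primes split in some imaginary quadratic field of class number prime to~$\ell$. We give a short proof that uses neither mock modular forms nor Galois representations. By the Eichler--Selberg trace formula a certain integer matrix is singular. If the theorem failed, this matrix would be invertible modulo~$\ell$. The classification of non-holomorphic Ramanujan-type congruences for Hurwitz class numbers, from which the theorem was originally deduced, follows as a corollary.
\\[.3\baselineskip]
\textsf{\textbf{Indivisibility of class numbers}}
\ {\tiny$\blacksquare$}\
\textsf{\textbf{trace formula}}
\ {\tiny$\blacksquare$}\
\textsf{\textbf{Hurwitz class numbers}}
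\\[.2\baselineskip]
\textsf{\textbf{MSC Primary: 11R29}}
\ {\tiny$\blacksquare$}\
\textsf{\textbf{MSC Secondary: 11E41, 11F25, 11F72, 11R11}}
\end{abstract}

\addcontentsline{toc}{section}{Introduction}
\lettrine[lines=2,nindent=.2em]{\textbf{G}}{enus} theory determines when the class number~$h_L$ of an imaginary quadratic field~$L$ is odd. No comparable criterion is known for indivisibility by an odd prime~$\ell$, and fields with~$\ell \nmid h_L$ are usually found by evaluating sums of class numbers. Hartung~\cite{hartung} obtained infinitely many of them from Kronecker's class number relation. Horie~\cite{horie-1987,horie-1990} used trace formulas to impose local conditions, which can be arbitrary if~$\ell$ is large enough in terms of them. Bruinier~\cite{bruinier} approached local conditions through modular forms of half-integral weight. Wiles~\cite{wiles} combined the trace formula with Shimura curves and Galois representations to prescribe split, inert, and ramified primes, subject to restrictions modulo~$\ell$. In particular, he had to exclude split primes~$p \equiv -1 \pmod{\ell}$.

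Beckwith, Raum, and Richter~\cite[Theorem~A]{brr-2024} removed this restriction when only split primes are prescribed. The aim of this note is a simpler proof of their theorem, which we obtain in the following form.

\begin{maintheorem}
\label{mainthm:indivisibility}
For every prime~$\ell$ and every finite set of primes~$S_+$, there are infinitely many imaginary quadratic fields~$L$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $\ell$ does not divide~$h_L$;
\item all primes in~$S_+$ split in~$L$.
\end{enumerate}
\end{maintheorem}

The statement in~\cite{brr-2024} asks for one field and assumes that~$2 \notin S_+$. The core of its proof is a theorem on congruences of Hurwitz class numbers from two earlier papers~\cite{brr-2020,brr-2022}, recalled as Theorem~\ref{mainthm:congruences}~(i) below. Those papers sieve Zagier's mock modular Eisenstein series to a carefully chosen arithmetic progression, multiply it by theta series, and compute a holomorphic projection. They then contradict a theorem of Serre~\cite{serre} on modular forms modulo~$\ell$, which rests on Deligne's Galois representations and the Chebotarev density theorem.

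Our proof starts, as those of Horie and Wiles do, from a trace formula. For a suitable level~$N$ and primes~$q$ and~$r$ in two suitable residue classes, the trace of~$T_{qr}$ on~$\mathrm{S}_2(\Gamma_0(N))$ gives a relation of the shape
\begin{gather*}
  \text{(sum of class numbers of fields split at~$S_+$)}
  \,+\,
  \text{(power of~$2$)} \cdot \min(q,r)
  \;=\;
  \sum_k \alpha_k(q)\, \beta_k(r),
\end{gather*}
with a fixed number of terms on the right. Viewed as a matrix indexed by~$q$ and~$r$, the right hand side has finite rank. On the other hand, $\min(q,r)$ has infinite rank modulo~$\ell$. So for odd~$\ell$ the class numbers cannot all be divisible by~$\ell$.

The closest precedent is~\cite{brr-2020}, and one idea is owed to it: a sum over small divisors, evaluated at products of primes of prescribed relative sizes, does not behave like the coefficient of a modular form. Our contribution is the rank argument that replaces Serre's theorem, together with the observation that in level~$\Gamma_0(N)$ the classical trace formula already supplies the sieved relation that this argument requires. Apart from the trace formula, we need only the existence of a Hecke eigenbasis, the class number formula for quadratic orders, Dirichlet's theorem on primes in progressions, and, for~$\ell = 2$, genus theory. No modular form is reduced modulo~$\ell$, and the cases~$\ell = 3$ and~$\ell \in S_+$ need no separate treatment.

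A direct proof of Theorem~\ref{mainthm:indivisibility} also lets us reverse the order of deduction in~\cite{brr-2024}. We adopt the terminology of that paper. The Hurwitz class numbers~$H(n)$ have a \emph{Ramanujan-type congruence} modulo~$\ell$ on~$a\ZZ + b$, where~$a > 0$, if~$H(n) \in \ell\, \ZZ_{(\ell)}$ for all~$n \in a\ZZ + b$. The congruence is \emph{non-holomorphic} if~$-b$ is a square modulo~$a$, and \emph{regular} if~$\ord_p(b) < \ord_p(a)$ for all primes~$p \mid a$. It is \emph{maximal regular} if it is regular and no strictly larger progression carries a regular congruence.

\begin{maintheorem}[Beckwith--Raum--Richter~\cite{brr-2020,brr-2022,brr-2024}]
\label{mainthm:congruences}
Let~$\ell$ be an odd prime.
\begin{enumerate}[label=(\roman*),nosep]
\item A non-holomorphic Ramanujan-type congruence modulo~$\ell$ on~$a\ZZ + b$ can occur only if~$\ell$ divides both~$a$ and~$b$.
\item The progressions that carry a maximal regular, non-holomorphic one are precisely the~$\ell^{k+1}\ZZ + v \ell^k$ with~$k > 0$ even and~$\leg{-v}{\ell} = 1$.
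\end{enumerate}
\end{maintheorem}

\begin{mainremark}
\leavevmode
\begin{enumerate}[label=(\arabic*),nosep]
\item
Primes~$p \equiv -1 \pmod{\ell}$ in the level make the index of~$\Gamma_0(N)$ divisible by~$\ell$. This does no harm, because the quantity that we need to be prime to~$\ell$ is the number of cusps, which for our levels is a power of~$2$.
\item
Like Theorem~A of~\cite{brr-2024}, and unlike the theorem of Wiles, Theorem~\ref{mainthm:indivisibility} does not prescribe inert or ramified primes.
\end{enumerate}
\end{mainremark}

Section~\ref{sec:relation} derives the class number relation, and Section~\ref{sec:proof_A} completes the proof of Theorem~\ref{mainthm:indivisibility}. Section~\ref{sec:proof_B}, on which that proof does not depend, deduces Theorem~\ref{mainthm:congruences}.


\section{A class number relation \`a la Eichler and Selberg}
\label{sec:relation}

We begin with two classical formulas. For a negative discriminant~$\Delta$, let~$h_w(\Delta)$ be the class number of the quadratic order of discriminant~$\Delta$, divided by half the number of its units. If~$L$ is an imaginary quadratic field of discriminant~$-D$ and~$f$ is a positive integer, then by Theorem~7.24 of~\cite{cox}
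\begin{gather}
\label{eq:orders}
  h_w(-D f^2)
  =
  h_w(-D)\, f \prod_{p \mid f} \Big( 1 - \tfrac{1}{p} \leg{-D}{p} \Big),
\end{gather}
which is an integer multiple of~$h_w(-D)$. We have~$h_w(-D) = h_L$ unless~$D \in \{3,4\}$. In particular, this equality holds whenever~$2$ splits in~$L$.

Write~$\sigma_1$ for the sum of divisors function, $\varphi$ for Euler's function, and~$\psi(N)$ for the index of~$\Gamma_0(N)$ in~$\mathrm{SL}_2(\ZZ)$. The next statement is Theorem~2.2 of~\cite{schoof-vdvlugt} for weight~$2$, trivial character, and non-square index prime to the level.

\begin{theorem}[Eichler--Selberg trace formula]
\label{thm:trace_formula}
Let~$N$ and~$n$ be co-prime positive integers, where~$n$ is not a square. The Hecke operator~$T_n$ on the space of cusp forms~$\mathrm{S}_2(\Gamma_0(N))$ has trace
\begin{gather}
\label{eq:trace_formula}
  \tr T_n
  =
  \sigma_1(n)
  - \tfrac{1}{2} E(n)
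  - \sum_{\substack{d \mid n \\ 0 < d < \sqrt{n}}} d
    \sum_{\substack{c \mid N,\ c > 0 \\ \gcd(c, N/c) \,\mid\, (n/d - d)}}
    \varphi\big( \gcd(c, N/c) \big),
\end{gather}
where
\begin{gather*}
  E(n)
  :=
  \sum_{\substack{t \in \ZZ \\ t^2 < 4n}} \sum_f
  h_w\Big( \frac{t^2 - 4n}{f^2} \Big)\, \mu(t,f,n).
\end{gather*}
Here~$f$ runs through the positive integers for which~$(t^2 - 4n)/f^2$ is an integer congruent to~$0$ or~$1$ modulo~$4$, and with~$N_f := \gcd(N,f)$,
\begin{gather*}
  \mu(t,f,n)
  :=
  \frac{\psi(N)}{\psi(N/N_f)}\;
  \#\big\{ x \pmod{N} \,:\, x^2 - tx + n \equiv 0 \pmod{N N_f} \big\}.
\end{gather*}
\end{theorem}

All that we use about~$\mu(t,f,n)$ is that it is an integer, and that it vanishes unless~$x^2 - tx + n$ has a root modulo~$N$.

For the rest of this section, fix a finite set~$S$ of odd primes and put
\begin{gather}
\label{eq:level}
  N := 8 \prod_{p \in S} p,
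  \qquad
  \kappa := 2^{\#S + 2},
  \qquad
  g := \dim \mathrm{S}_2(\Gamma_0(N)).
\end{gather}
Thus~$\kappa$ is the number of positive divisors of~$N$. By the Chinese Remainder Theorem, we can also fix an integer~$u$ with
\begin{gather}
\label{eq:u}
  u \equiv 3 \pmod{4}
  \qquad\text{and}\qquad
  \leg{u}{p} = -1 \quad\text{for all } p \in S.
\end{gather}
Any positive~$n \equiv u \pmod{N}$ is prime to~$N$ and not a square, so Theorem~\ref{thm:trace_formula} applies to it. For such~$n$, only fields with the desired splitting behavior contribute.

\begin{lemma}
\label{la:split}
If~$n \equiv u \pmod{N}$ is positive, then~$E(n)$ is an integral linear combination of class numbers of imaginary quadratic fields in which~$2$ and all~$p \in S$ split.
\end{lemma}

\begin{proof}
Consider a term with~$\mu(t,f,n) \ne 0$, and set~$L = \QQ(\sqrt{t^2 - 4n})$. Choose an integer~$x$ with~$x^2 - tx + n \equiv 0 \pmod{N}$ and put~$y = t - x$. Then
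\begin{gather*}
  xy \equiv n \equiv u \pmod{N}
  \qquad\text{and}\qquad
  t^2 - 4n \equiv (x - y)^2 \pmod{4N}.
\end{gather*}
For~$p \in S$ we have~$x \not\equiv y \pmod{p}$, since~$u$ is not a square modulo~$p$. Hence~$t^2 - 4n$ is a nonzero square modulo~$p$, and~$p$ splits in~$L$. Likewise, $xy \equiv 3 \pmod{4}$ forces~$x - y \equiv 2 \pmod{4}$. As~$32 \mid 4N$, it follows that~$(t^2 - 4n)/4$ is an integer congruent to~$1$ modulo~$8$, and so~$2$ splits in~$L$. By~\eqref{eq:orders}, the term is an integer multiple of~$h_L$.
\end{proof}

The space~$\mathrm{S}_2(\Gamma_0(N))$ has a basis of simultaneous eigenforms for the~$T_n$ with~$n$ prime to~$N$, and~$T_{qr} = T_q T_r$ for distinct primes~$q$ and~$r$ (see Sections~5.3 and~5.5 of~\cite{diamond-shurman}). Let~$\lambda_1(n), \ldots, \lambda_g(n)$ be the eigenvalues of~$T_n$ on a fixed such basis.

\begin{proposition}
\label{prop:relation}
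For all primes~$q \equiv u \pmod{N}$ and~$r \equiv 1 \pmod{N}$, we have
\begin{gather}
\label{eq:relation}
  E(qr) + 2\kappa \min(q,r)
  =
  2 (q+1)(r+1) - 2\kappa - 2 \sum_{k=1}^{g} \lambda_k(q)\, \lambda_k(r).
\end{gather}
\end{proposition}

\begin{proof}
The primes~$q$ and~$r$ are distinct, since they differ modulo~$4$. Apply~\eqref{eq:trace_formula} with~$n = qr$. We have~$\tr T_n = \sum_k \lambda_k(q) \lambda_k(r)$ and~$\sigma_1(n) = (q+1)(r+1)$. The divisors~$d < \sqrt{n}$ are~$1$ and~$\min(q,r)$. For every~$c \mid N$ we have~$\gcd(c, N/c) \in \{1,2\}$, while~$n/d - d$ is even. So each~$c$ contributes~$1$ to the inner sum, and the double sum equals~$\kappa\, (1 + \min(q,r))$. Multiplying by~$2$ and rearranging gives~\eqref{eq:relation}.
\end{proof}

\begin{example}
Take~$S = \{3\}$, so that~$N = 24$, $\kappa = 8$, and~$g = 1$. The eigenform is~$\eta(2\tau)\eta(4\tau)\eta(6\tau)\eta(12\tau)$, for which~$\lambda_1(11) = 4$ and~$\lambda_1(13) = -2$. Only~$t = 0$ contributes to~$E(11 \cdot 13)$, which equals~$8\, h_w(-572) + 8\, h_w(-143) = 16\, h_L$ with~$L = \QQ(\sqrt{-143})$. As Lemma~\ref{la:split} predicts for~$u = 23$, both~$2$ and~$3$ split in~$L$. Formula~\eqref{eq:trace_formula} reads~$-8 = 12 \cdot 14 - 8\, h_L - 8\, (1 + 11)$, in agreement with~$h_L = 10$.
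\end{example}


\section{Proof of Theorem~\ref{mainthm:indivisibility}}
\label{sec:proof_A}

\begin{proof}[Proof of Theorem~\ref{mainthm:indivisibility}]
It suffices to find one field for each~$S_+$. Indeed, any finite list of fields can be avoided by adding a ramified prime of each of them to~$S_+$.

If~$\ell = 2$, take a prime~$r \equiv -1$ modulo~$8 \prod_{p \in S_+} p$. All primes in~$S_+$ split in~$\QQ(\sqrt{-r})$. This field has discriminant~$-r$, so its class number is odd by genus theory.

Now let~$\ell$ be odd. Let~$S$ consist of~$\ell$ and the odd primes in~$S_+$, and let~$N$, $\kappa$, $g$, and~$u$ be as in~\eqref{eq:level} and~\eqref{eq:u}. Put~$m = g + 3$. By Dirichlet's theorem, there are primes
\begin{gather*}
  q_1 < r_1 < q_2 < r_2 < \cdots < q_m < r_m
  \qquad\text{with}\quad
  q_i \equiv u \pmod{N},
  \quad
  r_j \equiv 1 \pmod{N}.
\end{gather*}
By Lemma~\ref{la:split}, the matrix
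\begin{gather*}
  A := \big( E(q_i r_j) + 2\kappa \min(q_i, r_j) \big)_{1 \le i,j \le m}
\end{gather*}
has integer entries. Proposition~\ref{prop:relation} expresses it as a sum of~$g + 2 < m$ complex matrices of rank at most one. Therefore~$\det A = 0$.

Suppose that~$\ell$ divides every~$E(q_i r_j)$. Since~$\ell \mid N$, and since~$\min(q_i, r_j)$ equals~$q_i$ for~$i \le j$ and~$r_j$ for~$i > j$, we obtain
\begin{gather*}
  A
  \equiv
  2\kappa
  \begin{pmatrix}
  u      & u      & \cdots & u      \\
  1      & u      & \cdots & u      \\
  \vdots & \ddots & \ddots & \vdots \\
  1      & \cdots & 1      & u
  \end{pmatrix}
  \pmod{\ell}.
\end{gather*}
Working from right to left, subtract from each column of the displayed matrix, except the first, the preceding column. The result is lower triangular with diagonal entries~$u, u-1, \ldots, u-1$. Hence
\begin{gather*}
  0 = \det A \equiv (2\kappa)^m\, u\, (u-1)^{m-1} \pmod{\ell}.
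\end{gather*}
This is impossible, because~$2\kappa$ is a power of~$2$ and the quadratic non-residue~$u$ is neither~$0$ nor~$1$ modulo~$\ell$.

So some~$E(q_i r_j)$ is prime to~$\ell$. By Lemma~\ref{la:split}, there is an imaginary quadratic field~$L$ with~$\ell \nmid h_L$ that is split at every prime of~$S \cup \{2\} \supseteq S_+$.
\end{proof}

\begin{mainremark}
For odd~$\ell$, the proof locates a suitable field in an explicit finite list, namely among the~$\QQ(\sqrt{t^2 - 4 q_i r_j})$ with~$t^2 < 4 q_i r_j$. Its discriminant is thus at most~$4 q_m r_m$ in absolute value.
\end{mainremark}


\section{Proof of Theorem~\ref{mainthm:congruences}}
\label{sec:proof_B}

For~$n \ne 0$, the Hurwitz class number~$H(n)$ vanishes unless~$n = D f^2$ with a negative fundamental discriminant~$-D$ and a positive integer~$f$. In that case it equals~$\sum_{d \mid f} h_w(-D d^2)$, and~\eqref{eq:orders} gives
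\begin{gather}
\label{eq:hurwitz}
  H(D f^2) = h_w(-D)\, \Phi_D(f),
  \qquad
  \Phi_D(f) := \sum_{d \mid f} d \prod_{p \mid d} \Big( 1 - \tfrac{1}{p} \leg{-D}{p} \Big).
\end{gather}
The function~$\Phi_D$ is multiplicative and integer-valued. If all prime factors of~$f$ split in~$\QQ(\sqrt{-D})$, then~$\Phi_D(f) = \sum_{d \mid f} \varphi(d) = f$.

\begin{proof}[Proof of Theorem~\ref{mainthm:congruences}]
For~(i), assume that there is a congruence on~$a\ZZ + b$ and that~$-b \equiv \beta^2 \pmod{a}$. Put~$e = \gcd(a,\beta)$. Theorem~\ref{mainthm:indivisibility} provides a field~$L$ with~$\ell \nmid h_L$ in which all prime factors of~$2a$ split. Its discriminant~$-D$ is prime to~$a$, and by Hensel's lemma~$-D \equiv s^2 \pmod{a}$ for some~$s$ prime to~$a$. Since~$\beta/e$ is prime to~$a/e$, Dirichlet's theorem yields a prime~$r \ne \ell$ with
\begin{gather*}
  r \equiv 1 \pmod{D}
  \qquad\text{and}\qquad
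  r s \equiv \beta/e \pmod{a/e}.
\end{gather*}
Set~$f = er$. Then all prime factors of~$f$ split in~$L$, and~$D f^2 \equiv -(sf)^2 \equiv -\beta^2 \equiv b \pmod{a}$. So~$\ell$ divides~$H(D f^2) = h_L\, e r$, and hence~$\ell \mid e$. Thus~$\ell$ divides~$a$ and~$\beta$, and therefore also~$b$.

For~(ii), write~$P_{k,v} = \ell^{k+1}\ZZ + v\ell^k$, where~$k > 0$ is even and~$\leg{-v}{\ell} = 1$. We check the congruence on~$P_{k,v}$ as in~\cite{brr-2024}. If~$D f^2 \in P_{k,v}$, then~$\ell^2 \nmid D$ implies that~$\ord_\ell(f) = k/2$ and~$\leg{-D}{\ell} = 1$. Hence~$\ell^{k/2}$ divides~$\Phi_D(f)$. The denominator of~$h_w(-D)$ divides~$D$ and so is prime to~$\ell$. By~\eqref{eq:hurwitz}, there is a congruence on~$P_{k,v}$, and it is regular and non-holomorphic by the conditions on~$k$ and~$v$.

This congruence is maximal regular. Indeed, suppose that~$a\ZZ + b \supseteq P_{k,v}$ carries a regular congruence. Then~$a \mid \ell^{k+1}$ and~$b \equiv v\ell^k \pmod{a}$. Part~(i) excludes~$a = 1$, and regularity excludes~$a = \ell^j$ with~$1 \le j \le k$. So~$a\ZZ + b = P_{k,v}$.

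Conversely, let~$a\ZZ + b$ carry a maximal regular, non-holomorphic congruence, and put~$k = \ord_\ell(b)$. Part~(i) and regularity give~$0 < k < \ord_\ell(a)$. Since~$-b$ is a square modulo~$\ell^{k+1}$, the exponent~$k$ is even and~$v = b/\ell^k$ satisfies~$\leg{-v}{\ell} = 1$. Hence~$a\ZZ + b \subseteq P_{k,v}$, and maximality forces equality.
\end{proof}


\end{document}
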